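\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\kk{\Bbbk}
\def\TT{\mathsf{T}}
\def\bb{\mathsf{b}}
\def\BB{\mathsf{B}}
\def\dd{\mathsf{d}}
\def\Ae{{A^{\mathsf{e}}}}
\def\Ren{{R^{\mathsf{e}}}}
\def\Pe{{\Pi^{\mathsf{e}}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Br}{Bar}

\begin{document}
\title{Untwisting by Ore Extensions and Deformed Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Goodman and Kr\"ahmer showed that a twisted Calabi-Yau algebra $A$ with modular automorphism $\sigma$ has the Calabi-Yau extension $A[x;\sigma]$. We attach an extension to any homologically smooth dg algebra with an automorphism and a twisted Hochschild class $\xi$, prove that it is always twisted Calabi-Yau, and compute its modular automorphism from the Connes-Tsygan operator $\BB$. It follows that Keller's deformed completion is Calabi-Yau as soon as $\BB\xi=0$, with no lift of $\xi$ to negative cyclic homology required. We also obtain the modular automorphism of every Ore extension $A[x;\tau,\delta]$, $\tau\in\Aut(A)$, of a twisted Calabi-Yau algebra, a classification of the Calabi-Yau Ore extensions of smooth semiprime algebras, and a Calabi-Yau dg algebra that carries no Calabi-Yau structure.
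\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A twisted Calabi-Yau algebra $A$ of dimension $d$ has a Poincar\'e duality
\[H^\bullet(A,N)\cong H_{d-\bullet}(A,{}_{\sigma^{-1}}N)\]
governed by its modular (or Nakayama) automorphism $\sigma$, and it is Calabi-Yau in the sense of Ginzburg \cite{Ginzburg} when $\sigma$ is inner. Goodman and Kr\"ahmer \cite{GK} proved that the twist can be removed at the cost of one dimension: $A\rtimes_\sigma\N=A[x;\sigma]$ is Calabi-Yau, and hence so is its localisation $A\rtimes_\sigma\Z$. One may ask which other extensions untwist $A$, and which twist remains when an extension fails to do so.

Two lines of work bear on this. The first enlarges the class of untwisting extensions. Su\'arez-Alvarez \cite{SA} allowed any invertible dualising bimodule. His algebras, like $A[x;\sigma]$, are instances of Keller's completion of a smooth dg algebra \cite{Keller}, which can be deformed by any class $\xi\in HH_{n-2}(A)$. Yeung \cite{Yeung} found that the deformed completion need not be Calabi-Yau, and proved that it is if $\xi$ lifts to negative cyclic homology; see also \cite{Erratum,BCS}. The second line concerns Ore extensions $A[x;\tau,\delta]$ of a twisted Calabi-Yau algebra. Liu, Wang and Wu \cite{LWW} showed that these are twisted Calabi-Yau with modular automorphism of the form $x\mapsto ux+b$, without determining $u$ and $b$. The automorphism has since been computed over polynomial algebras \cite{LiuMa}, for graded extensions of Koszul algebras \cite{ShenGuo}, and for smash and crossed products with Hopf algebras \cite{LeMeur,Zhu}. We know of no formula for a general Ore extension, or for the completion attached to a general class $\xi$.

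A single formula covers both. Let $A$ be a homologically smooth dg algebra over any field, $A^!=\RHom_\Ae(A,\Ae)$, $\rho\in\Aut(A)$ and $n\in\Z$. Choose a semi-free bimodule $M$ with ${}_\rho M\simeq\Sigma^{n-1}A^!$, and let $e\in C_{n-1}(A,{}_\rho M)$ be a Hochschild cycle representing this equivalence. Evaluation on $e$ identifies a class $\xi\in H_{n-2}(A,{}_\rho A)$ with a closed bimodule map $c\colon M\to A$ of degree $-1$; we write $\gamma$ for the cycle $c(e)$. Let $\Pi_n(A,\rho,\xi)$ be the tensor algebra $T_AM$ with $c$ added to its differential. For $\rho=\id$ this is Keller's deformed completion, and every Ore extension as above arises from a suitable pair $(\rho,\xi)$. Writing $\BB$ for the twisted Connes-Tsygan operator, our main result is:

\begin{thm}\label{main}
For all $A,\rho,n$ and $\xi$, the dg algebra $\Pi=\Pi_n(A,\rho,\xi)$ is homologically smooth and twisted Calabi-Yau of dimension $n$. More precisely:
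\begin{itemize}
\item[(i)] $\rho$ extends to a dg algebra endomorphism $\nu$ of $\Pi$ which preserves $E=A\oplus M$ and satisfies
\begin{equation}\label{key}
\nu_*(e)\equiv e-\BB\gamma\quad\text{modulo boundaries in }C_\bullet(A,{}_\rho E).
\end{equation}
Its restriction to $M$ is unique up to homotopy. Every such $\nu$ is a quasi-isomorphism, and $\Pi^!\simeq\Sigma^{-n}{}_\nu\Pi$.
\item[(ii)] If $\rho=\id$, the modular automorphism $\nu^{-1}$ can be taken to be the translation $m\mapsto m+\beta(m)$, where $\beta\colon M\to A$ represents $\BB\xi\in HH_{n-1}(A)$. In particular, $\Pi$ is Calabi-Yau whenever $\BB\xi=0$.
\end{itemize}
\end{thm}

For Ore extensions, \eqref{key} can be solved in closed form (Proposition~\ref{oreformula}), and there is a converse. Below, $\iota_\delta$ denotes contraction with $\delta$, defined in \eqref{iota}.

\begin{thm}\label{ore}
Let $A$ be a homologically smooth semiprime algebra, $\tau\in\Aut(A)$, $\delta$ a $\tau$-derivation and $d\geq0$. Then $A[x;\tau,\delta]$ is Calabi-Yau of dimension $d+1$ if and only if $A$ is $\tau$-twisted Calabi-Yau of dimension $d$ and has a fundamental class $\omega_A\in H_d(A,{}_{\tau^{-1}}A)$ with
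\[\BB(\iota_\delta\omega_A)=0\quad\text{in }HH_d(A).\]
The `if' part holds without semiprimeness.
\end{thm}

The statement of \cite{GK} about $A\rtimes_\sigma\N$ is the `if' part for $\delta=0$. Finally, the hypothesis $\BB\xi=0$ is strictly weaker than that of \cite{Yeung}. It even yields algebras for which the conclusion obtained there, the existence of a Calabi-Yau \emph{structure}, is false:

\begin{thm}\label{example}
In characteristic zero, let $A=U(\mathfrak{sl}_2)$ and let $\xi\in HH_0(A)$ be the class of the Casimir element. Then $\Pi_2(A,\id,\xi)$ is Calabi-Yau of dimension $2$, but none of its fundamental classes lifts to negative cyclic homology.
\end{thm}

Section 2 fixes conventions for Hochschild (co)chains of dg algebras. Section 3 treats fundamental classes and the cycle $e$, and Section 4 recalls the paracyclic homotopy formula. In Section 5 we construct $\Pi$ and $\nu$ and prove the main theorem. Theorems~\ref{ore} and~\ref{example} are deduced from it in Sections 6 and 7.

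\section{Preliminaries}
\subsection{Conventions}
We work over a field $\kk$, of any characteristic until Section 7. Algebras are associative, unital and nonzero, and an algebra not called dg is concentrated in degree $0$. Differentials $\dd$ have degree $-1$, the shift $\Sigma$ raises degrees by one, and the Koszul sign rule is in force. Hom complexes carry the differential $\partial f=\dd f-(-1)^{|f|}f\dd$. A homogeneous map of any degree is called a quasi-isomorphism if it commutes or anticommutes with the differentials and is bijective on homology.

Bimodules over a dg algebra $R$ are dg modules over $\Ren=R\otimes R^{\mathsf{op}}$. We use the standard facts on semi-free resolutions \cite{KellerDG}. In particular, a semi-free module is \emph{perfect} when it is a homotopy retract of a finitely generated semi-free one. The dg algebra $R$ is \emph{(homologically) smooth} if the bimodule $R$ has a perfect semi-free resolution.

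\subsection{Twisted Bimodules}
For dg algebra endomorphisms $\mu,\nu$ of $R$ and a bimodule $N$, we write ${}_\mu N_\nu$ for $N$ with the actions $r\cdot v\cdot r'=\mu(r)v\nu(r')$, and omit identity maps. Twisting by automorphisms preserves semi-freeness and perfectness.

\subsection{Hochschild Homology and Cohomology}
Let $\bar R=R/\kk$ and let
\[\Br(R)=\bigoplus_{p\geq0}R\otimes(\Sigma\bar R)^{\otimes p}\otimes R\]
be the normalised bar resolution, which is semi-free. A \emph{word} $w=r_1|\cdots|r_p$ has length $p$ and degree $|w|=\sum(|r_i|+1)$, and $\nu w$ denotes the result of applying $\nu$ to each letter. Put
\[C_\bullet(R,N)=N\otimes_\Ren\Br(R),\qquad C^\bullet(R,N)=\Hom_\Ren(\Br(R),N),\qquad R^!=C^\bullet(R,\Ren).\]
Indices refer to total degree, and $H^i(R,N)$ is the homology of $C^\bullet(R,N)$ in degree $-i$. For $N=R$ we write $HH_\bullet(R)$ and $HH^\bullet(R)$. With $\epsilon_i=|v|+\sum_{j\leq i}(|r_j|+1)$, the boundary is
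\begin{align*}
\bb(v[r_1|\cdots|r_p])={}&\dd v[r_1|\cdots|r_p]-\sum_{i=1}^p(-1)^{\epsilon_{i-1}}v[\cdots|\dd r_i|\cdots]+(-1)^{\epsilon_0}vr_1[r_2|\cdots|r_p]\\
&+\sum_{i=1}^{p-1}(-1)^{\epsilon_i}v[\cdots|r_ir_{i+1}|\cdots]-(-1)^{\epsilon_{p-1}(|r_p|+1)}r_pv[r_1|\cdots|r_{p-1}].
\end{align*}

\subsection{Cap Product}
Deconcatenation of words is a chain map $\Br(R)\to\Br(R)\otimes_R\Br(R)$. For any endomorphism $\nu$ it induces the chain map
\[\cap\colon C^\bullet(R,N)\otimes C_\bullet(R,{}_\nu R)\longrightarrow C_\bullet(R,{}_\nu N),\qquad f\cap r[w]=\sum_{w=w'|w''}(-1)^{|f||r|}\,rf(w')[w''],\]
where either subword may be empty and $rf(w')$ is formed with the untwisted action on $N$.

\section{Duality and Casimir Cycles}
\subsection{Nondegenerate Cycles}
We need the following standard symmetry.

\begin{lem}\label{symmetry}
Let $X,Y$ be perfect semi-free bimodules over a dg algebra $A$ and let $e\in X\otimes_\Ae Y$ be a homogeneous cycle. If one of the maps
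\[\Hom_\Ae(X,N)\to N\otimes_\Ae Y,\ g\mapsto(g\otimes\id)e,\qquad \Hom_\Ae(Y,N)\to X\otimes_\Ae N,\ f\mapsto(\id\otimes f)e\]
is a quasi-isomorphism for $N=\Ae$, then both are quasi-isomorphisms for all $N$.
\end{lem}
\begin{proof}
Write $X^\vee=\Hom_\Ae(X,\Ae)$. Along with $X$, it is a homotopy retract of a finitely generated semi-free module. The natural maps $N\otimes_\Ae X^\vee\to\Hom_\Ae(X,N)$ and $X\to X^{\vee\vee}$ are homotopy equivalences, and likewise for $Y$. For $N=\Ae$ the maps in the statement are mutually transpose maps $X^\vee\to Y$ and $Y^\vee\to X$. If one is a quasi-isomorphism, it is a homotopy equivalence, and then so is the other. Now tensor with $N$.
\end{proof}
Such a cycle will be called \emph{nondegenerate}.

\subsection{Fundamental Classes}
\begin{defn}
Let $R$ be a smooth dg algebra and $\nu$ a dg algebra endomorphism which is a quasi-isomorphism. A cycle $\omega\in C_n(R,{}_\nu R)$, or its class, is \emph{fundamental} if
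\[-\cap\omega\colon C^\bullet(R,N)\longrightarrow C_\bullet(R,{}_\nu N)\]
is a quasi-isomorphism for every bimodule $N$. If there is such a cycle, $R$ is \emph{twisted Calabi-Yau} of dimension $n$. If there is one with $\nu=\id$, then $R$ is \emph{Calabi-Yau}.
\end{defn}

\begin{rem}\label{usual}
This agrees with the usual definition. For smooth $R$, the space $H_n(R,{}_\nu R)$ consists of the morphisms $\Sigma^nR^!\to{}_\nu R$ in the derived category, and the morphism belonging to $\omega$ is the cap product for $N=\Ren$. Both sides of the cap product are exact functors of $N$ preserving direct sums up to quasi-isomorphism, so $\omega$ is fundamental exactly when this morphism is invertible. If $\nu$ is an automorphism, an equivalent condition is that a lift of $\omega$ to a semi-free resolution of ${}_\nu R$ be nondegenerate.

As in \cite{GK}, the \emph{modular automorphism} is $\nu^{-1}$ (a homotopy inverse, if $\nu$ is not bijective). Thus an algebra $A$ is \emph{$\sigma$-twisted Calabi-Yau} of dimension $d$ if it is smooth and $H^\bullet(A,\Ae)$ is the bimodule $A_\sigma\cong{}_{\sigma^{-1}}A$ placed in degree $d$, and the cap product is then Van den Bergh's duality \cite{VdB}.
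\end{rem}

A \emph{Calabi-Yau structure} on $R$ is a lift of a fundamental class in $HH_n(R)$ to negative cyclic homology \cite{TV,Erratum}.

\subsection{Casimir Cycles}\label{casimir}
Let $A$ be a smooth dg algebra, $\rho$ a dg algebra automorphism and $n\in\Z$. A \emph{Casimir pair} is a perfect semi-free bimodule $M$ together with a nondegenerate cycle
\[e=\sum m[w]\ \in\ C_{n-1}(A,{}_\rho M)=\big({}_\rho M\otimes_\Ae\Br(A)\big)_{n-1}.\]
To obtain one, let $M$ be a semi-free resolution of $\Sigma^{n-1}{}_{\rho^{-1}}(A^!)$ and let $e$ correspond to the identity under the resulting quasi-isomorphism $C_\bullet(A,{}_\rho M)\to\Sigma^{n-1}\Hom_\Ae(\Br(A),\Br(A))$.

\begin{cor}\label{three}
For a Casimir pair and any bimodule $N$, the following maps are quasi-isomorphisms which commute with the differentials:
\begin{align*}
\alpha_N&\colon\Hom_\Ae(M,N)\to C_\bullet(A,{}_\rho N),& g&\mapsto\textstyle\sum g(m)[w],\\
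\alpha'_N&\colon\Hom_\Ae(M,{}_\rho N_\rho)\to C_\bullet(A,{}_\rho N),& h&\mapsto\textstyle\sum h(m)[\rho w],\\
\alpha''_N&\colon C^\bullet(A,N)\to{}_\rho N\otimes_\Ae M,& f&\mapsto\textstyle\sum(-1)^{|m||w|}f(\rho w)\otimes m.
\end{align*}
\end{cor}
\begin{proof}
Since $\Hom_\Ae(M,N)=\Hom_\Ae({}_\rho M,{}_\rho N)$, the map $\alpha_N$ is the first map of Lemma~\ref{symmetry}. For any bimodule $X$ there is an isomorphism $C_\bullet(A,{}_\rho X_\rho)\to C_\bullet(A,X)$, $v[w]\mapsto v[\rho w]$. Taking $X={}_\rho N$ and composing with $\alpha_{{}_\rho N_\rho}$ gives $\alpha'_N$. Finally, $\alpha''_N$ is the composite of the isomorphism $C^\bullet(A,N)\to C^\bullet(A,{}_\rho N_\rho)$, $f\mapsto f\circ\rho$, the second map of Lemma~\ref{symmetry}, and the flip
\[{}_\rho M\otimes_\Ae{}_\rho N_\rho\cong{}_\rho N_\rho\otimes_\Ae{}_\rho M={}_\rho N\otimes_\Ae M.\qedhere\]
\end{proof}

\section{The Paracyclic Homotopy Formula for $C_\bullet(R,{}_\nu R)$}
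Let $\nu$ be any endomorphism of a dg algebra $R$. On $C_\bullet(R,{}_\nu R)$ we have the operator $\TT=\nu_*$ and the \emph{Connes-Tsygan operator} $\BB$:
\begin{equation}\label{B}
\TT(r[w])=\nu(r)[\nu w],\qquad \BB(r[w])=\sum_{w=w'|w''}(-1)^{(|r|+1+|w'|)|w''|}\,1[\nu w''|r|w'].
\end{equation}
Since chains are normalised, $\BB^2=0$.

\begin{prop}[\cite{GJ}, see also \cite{GK}]\label{homotopy}
One has $\bb\BB+\BB\bb=\id-\TT$.
\end{prop}
\begin{proof}
We recall the argument, to make clear that $\nu$ need not be invertible. Let $\mathsf t$ move the last letter of a word to the front with the Koszul sign and apply $\nu$ to that letter. If $w$ has length $p$, then $\BB(r[w])=\sum_{i=0}^p1[\mathsf t^i(r|w)]$. Identify $r_0[r_1|\cdots|r_p]$ with $r_0|\cdots|r_p$. In $\bb(1[\mathsf t^i(r|w)])$, the two terms which multiply a letter into the coefficient give $(\mathsf t^i-\mathsf t^{i+1})(r|w)$. Their sum over $i$ is $(\id-\mathsf t^{p+1})(r|w)=(\id-\TT)(r[w])$. Every other term differentiates a letter or multiplies two adjacent letters, and occurs once with the opposite sign in $\BB\bb(r[w])$.
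\end{proof}

\begin{rem}
The idea of using this formula to identify a modular automorphism is due to Goodman and Kr\"ahmer, who deduce from it that $\TT$ fixes the fundamental class of $A$. We shall apply it to a chain which is not a cycle, so that the term $\BB\bb$ contributes.
\end{rem}

\section{The Completions $\Pi_n(A,\rho,\xi)$}
\subsection{Construction}
Fix $A,\rho,n$ and a Casimir pair $(M,e)$ as in Section~\ref{casimir}, and let $\xi\in H_{n-2}(A,{}_\rho A)$. By Corollary~\ref{three} there is a cycle $c\in\Hom_\Ae(M,A)$ of degree $-1$ such that $\gamma:=\alpha_A(c)$ represents $\xi$.

\begin{defn}
The dg algebra $\Pi=\Pi_n(A,\rho,\xi)$ is $T_AM=\bigoplus_{j\geq0}M^{\otimes_Aj}$ with the differential which extends that of $A$ and satisfies $\dd m=\dd_Mm+c(m)$ for $m\in M$.
\end{defn}

We have $\dd^2=0$ because $\partial c=0$. Everything below holds for any choice of $M$, $e$ and $c$. Tensor degree gives an increasing filtration of $\Pi$ by dg $A$-bimodules with quotients $M^{\otimes_Aj}$, beginning with $A\subset E=A\oplus M$. It splits if differentials are ignored, so tensoring over $A$ with $\Pi$ on either side preserves quasi-isomorphisms. When $e$ is regarded as an element of $C_{n-1}(A,{}_\rho E)$, it satisfies
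\begin{equation}\label{be}
\bb e=\gamma.
\end{equation}

\subsection{A Small Resolution}
Let $\Omega=\Pi\otimes_AM\otimes_A\Pi$ and let $D\colon\Pi\to\Omega$ be the derivation with $D(A)=0$ and $D(m)=1\otimes m\otimes1$. It commutes with the differentials, as $c(M)\subset A$. Let $N$ be a $\Pi$-bimodule. For $g\in\Hom_\Ae(M,N)=\Hom_\Pe(\Omega,N)$, define $\tilde g\in C^\bullet(\Pi,N)$ by $\tilde g(r)=g(Dr)$ on words of length one and by zero on all others. Similarly, define
\[\pi\colon C_\bullet(\Pi,N)\longrightarrow N\otimes_\Pe\Omega=N\otimes_\Ae M\]
by $\pi(v[r])=(-1)^{|v|}v\otimes Dr$ and by zero on words of length other than one.

\begin{lem}\label{small}
The dg algebra $\Pi$ is smooth, and for every $N$ the maps $g\mapsto\tilde g$ and $\pi$ give quasi-isomorphisms of degree $-1$
\[\Hom_\Ae(M,N)\longrightarrow\ker\big(C^\bullet(\Pi,N)\to C^\bullet(A,N)\big),\qquad C_\bullet(\Pi,N)/C_\bullet(A,N)\longrightarrow N\otimes_\Ae M.\]
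\end{lem}
\begin{proof}
As for any tensor algebra, the sequence
\[0\longrightarrow\Omega\stackrel{j}{\longrightarrow}\Pi\otimes_A\Pi\longrightarrow\Pi\longrightarrow0,\qquad j(Dr)=r\otimes1-1\otimes r,\]
is exact, and its maps respect the differentials. The bimodule $P=\Pi\otimes_A\Br(A)\otimes_A\Pi$ is a semi-free resolution of $\Pi\otimes_A\Pi$. Both $P$ and $\Omega$ are induced from perfect $A$-bimodules, so $\Pi$ is smooth.

Map $\Br(\Pi)$ to the cone $(\Pi\otimes_A\Pi)\oplus\Sigma\Omega$ of $j$ by sending the empty word to $1\otimes1$, a one-letter word $r$ to the shift of $Dr$, and longer words to zero. This is a chain map because $D$ is a derivation commuting with $\dd$. It is a quasi-isomorphism, as both sides resolve $\Pi$, and on the subcomplex $P$ it is the quasi-isomorphism $P\to\Pi\otimes_A\Pi$. Hence $\Br(\Pi)/P\to\Sigma\Omega$ is a quasi-isomorphism. Both bimodules are semi-free, so it is a homotopy equivalence. Apply $\Hom_\Pe(-,N)$ and $N\otimes_\Pe-$.
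\end{proof}

\subsection{The Modular Automorphism}
\begin{prop}\label{nu}
There is a dg algebra endomorphism $\nu$ of $\Pi$ which extends $\rho$, preserves $E$ and satisfies \eqref{key}. Its restriction to $M$ is unique up to a boundary in $\Hom_\Ae(M,{}_\rho E_\rho)$, and every such $\nu$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Graded algebra endomorphisms $\nu$ which extend $\rho$ and preserve $E$ correspond to elements $h=\nu|_M$ of degree $0$ in $\Hom_\Ae(M,{}_\rho E_\rho)$. Such a $\nu$ commutes with $\dd$ if and only if $\partial h=\rho c$, and we have $\nu_*e=\alpha'_E(h)$. So we must solve
\begin{equation}\label{system}
\partial h=\rho c,\qquad \alpha'_E(h)\equiv e-\BB\gamma.
\end{equation}
Apply Proposition~\ref{homotopy} to the cycle $\gamma\in C_\bullet(A,{}_\rho A)$. Together with \eqref{be} it gives
\[\bb(e-\BB\gamma)=\gamma-(\gamma-\rho_*\gamma)=\rho_*\gamma=\alpha'_E(\rho c).\]
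Since $\alpha'_E$ is injective on homology, the cycle $\rho c$ equals $\partial h_0$ for some $h_0$. Then $e-\BB\gamma-\alpha'_E(h_0)$ is a cycle. Since $\alpha'_E$ is surjective on homology, adding a suitable cycle to $h_0$ solves \eqref{system}. The difference of two solutions is a cycle whose image under $\alpha'_E$ is a boundary, so it is itself a boundary.

Let $\varphi\colon M\to{}_\rho M_\rho$ be the chain map obtained by reducing $h$ modulo $A$. By \eqref{system}, $\alpha'_M(\varphi)$ is homologous to $e$ in $C_\bullet(A,{}_\rho M)$. Hence $\alpha'_N(g\varphi)$ is homologous to $\alpha_N(g)$ for every $A$-bimodule $N$ and every cycle $g\in\Hom_\Ae(M,N)$. By Corollary~\ref{three}, precomposition with $\varphi$ is therefore a quasi-isomorphism
\[\Hom_\Ae({}_\rho M_\rho,{}_\rho N_\rho)=\Hom_\Ae(M,N)\longrightarrow\Hom_\Ae(M,{}_\rho N_\rho)\]
for all $N$. By the Yoneda lemma $\varphi$ is a homotopy equivalence. On the quotients of the filtration of $\Pi$, the map $\nu$ induces $\rho$ and the tensor powers of $\varphi$, so $\nu$ is a quasi-isomorphism.
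\end{proof}

\subsection{The Twisted Calabi-Yau Property of $\Pi_n(A,\rho,\xi)$}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $\nu$ be as in Proposition~\ref{nu}, and choose $y\in C_n(A,{}_\rho E)$ with
\[\nu_*e=e-\BB\gamma+\bb y.\]
As $\nu$ extends $\rho$, the complex $C_\bullet(A,{}_\rho E)$ is a subcomplex of $C_\bullet(\Pi,{}_\nu\Pi)$. In the latter, put
\begin{equation}\label{omega}
\omega:=\BB e+y.
\end{equation}
Proposition~\ref{homotopy} for $(\Pi,\nu)$ and \eqref{be} give $\bb\omega=e-\nu_*e-\BB\gamma+\bb y=0$. In view of Lemma~\ref{small} and Remark~\ref{usual}, part (i) follows once we show that this cycle is fundamental.

Let $N$ be a $\Pi$-bimodule. By \eqref{B}, $\BB e$ is a signed sum of terms $1[\rho w''|m|w']$ in which all letters other than $m$ lie in $A$. All letters of the words occurring in $y$ lie in $A$ as well. This has two consequences.

First, let $g\in\Hom_\Ae(M,N)$. The cap product with $\tilde g$ applies $gD$ to the first letter. It therefore kills $y$ and all terms of $\BB e$ with $w''$ nonempty, and leaves
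\begin{equation}\label{first}
\tilde g\cap\omega=\sum g(m)[w]=\alpha_N(g).
\end{equation}

Second, let $f\in C^\bullet(\Pi,N)$. In $\pi(f\cap\omega)$, the derivation $D$ is applied to the last letter and $f$ to the preceding ones. This kills $y$ and all terms of $\BB e$ with $w'$ nonempty, and leaves
\begin{equation}\label{second}
\pi(f\cap\omega)=\sum(-1)^{(|m|+1)|w|+|f|+|w|}f(\rho w)\otimes m=(-1)^{|f|}\alpha''_N(f|_A).
\end{equation}

Let $J\subset C^\bullet(\Pi,N)$ be the subcomplex formed by the cochains $\tilde g$. By \eqref{first} and Corollary~\ref{three}, the cap product with $\omega$ restricts to a quasi-isomorphism $J\to C_\bullet(A,{}_\rho N)$. By \eqref{second}, the map induced on the quotients fits into a commutative square
\[\begin{array}{ccc}
C^\bullet(\Pi,N)/J&\xrightarrow{\ -\cap\,\omega\ }&C_\bullet(\Pi,{}_\nu N)/C_\bullet(A,{}_\rho N)\\[3pt]
\big\downarrow&&\big\downarrow{\scriptstyle\pi}\\[3pt]
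C^\bullet(A,N)&\xrightarrow{\ \pm\alpha''_N\ }&{}_\rho N\otimes_\Ae M.
\end{array}\]
Restriction of cochains is surjective, so both vertical maps are quasi-isomorphisms by Lemma~\ref{small}. The lower map is one by Corollary~\ref{three}, and hence so is the upper one. The five lemma now shows that $-\cap\omega$ is a quasi-isomorphism on $C^\bullet(\Pi,N)$. This proves (i).

For (ii), let $\rho=\id$ and choose a cycle $\beta\in\Hom_\Ae(M,A)$ of degree $0$ with $[\alpha_A(\beta)]=\BB\xi$. Then $h(m)=m-\beta(m)$ solves \eqref{system}, and the corresponding $\nu$ has the inverse $m\mapsto m+\beta(m)$. If $\BB\xi=0$ we may take $\beta=0$, so that $\nu=\id$.
\end{proof}

\begin{rem}
For $\rho=\id$ and $\xi=0$, the class of $\BB e$ is the one used by Keller \cite{Erratum} and Yeung \cite{Yeung}, and the strategy of testing it on the two terms of the small resolution is theirs. Yeung corrects this class by means of a negative cyclic lift of $\xi$. The new step above is to absorb the failure of $\BB e$ to be a cycle into the endomorphism $\nu$, which is possible for every $\rho$ and $\xi$.
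\end{rem}

\begin{rem}
For $\rho=\id$, the condition $\BB\xi=0$ is optimal in the following sense. Filter $C_\bullet(\Pi,\Pi)$ by the number of factors from $M$, so that $F_0=C_\bullet(A,A)$. Then $\BB e$ is a cycle in $F_1/F_0$, and its image under the connecting map is $-\BB\xi$. So the class of $\BB e$ lifts to $H_n(F_1)$ if and only if $\BB\xi=0$. Nevertheless, $\Pi$ can be Calabi-Yau through a class with another leading term; see Remark~\ref{factor}.
\end{rem}

\section{The Ore Extensions $A[x;\tau,\delta]$}
In this section $A$ is an algebra, $\tau\in\Aut(A)$, and $R=A[x;\tau,\delta]$ is the Ore extension with relations $xa=\tau(a)x+\delta(a)$. The powers of $x$ form a basis of $R$ over $A$ on either side. Put $R_1=A\oplus Ax$ and $L=R_1/A\cong A_\tau$.

\subsection{A Formula for the Modular Automorphism}
Suppose that $A$ is $\sigma$-twisted Calabi-Yau of dimension $d$. Choose a fundamental cycle $z=\sum a_0[a_1|\cdots|a_d]\in C_d(A,{}_{\sigma^{-1}}A)$ and set $\rho=\tau\sigma^{-1}$. The map $a\mapsto\tau(a)x$ is left linear from ${}_{\sigma^{-1}}A$ to ${}_\rho R_1$ and induces a bimodule isomorphism ${}_{\sigma^{-1}}A\cong{}_\rho L$. Define
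\begin{equation}\label{iota}
\hat z:=\sum\tau(a_0)x[a_1|\cdots|a_d],\qquad \iota_\delta z:=\bb\hat z=\sum\tau(a_0)\delta(a_1)[a_2|\cdots|a_d].
\end{equation}
Thus $\hat z\in C_d(A,{}_\rho R_1)$, and $\iota_\delta z$ is a cycle in $C_{d-1}(A,{}_\rho A)$, equal to zero if $d=0$. On homology, $\iota_\delta$ is the connecting map of $0\to{}_\rho A\to{}_\rho R_1\to{}_\rho L\to0$.

For a cocycle $g\colon\bar A^{\otimes d}\to A\otimes A$, written $g(w)=\sum g'(w)\otimes g''(w)$, and any bimodule $X$, the map
\[\langle g,-\rangle\colon C_d(A,X)\longrightarrow X,\qquad v[w]\mapsto\sum g''(w)\cdot v\cdot g'(w),\]
vanishes on boundaries. The dots denote the actions on $X$, including any twist. Since $z$ is fundamental, $\langle-,z\rangle$ induces a bijection $H^d(A,\Ae)\to A$. Choose a cocycle $f$ with $\langle f,z\rangle=1$, and put
\[f^\rho=(\rho\otimes\rho)\circ f\circ(\rho^{-1})^{\otimes d},\qquad s=\sum\rho\big(f''(a_1|\cdots|a_d)\big)\,\tau(a_0)\,\delta\big(f'(a_1|\cdots|a_d)\big).\]

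\begin{prop}\label{oreformula}
The algebra $R$ is quasi-isomorphic to $\Pi_{d+1}(A,\rho,[\iota_\delta z])$. It is twisted Calabi-Yau of dimension $d+1$, with modular automorphism the inverse of the automorphism $\nu$ given by
\[\nu|_A=\rho,\qquad\nu(x)=\langle f^\rho,\ \hat z-\BB\iota_\delta z\rangle-\rho(s).\]
Moreover, modulo boundaries in $C_\bullet(A,{}_\rho R_1)$,
\begin{equation}\label{orekey}
\nu_*\hat z\equiv\hat z-\BB\iota_\delta z.
\end{equation}
\end{prop}
\begin{proof}
Let $M\to L$ be a resolution by free bimodules; it is perfect because $A$ is smooth. Lift the image $\bar z\in C_d(A,{}_\rho L)$ of $\hat z$ to a cycle $e\in C_d(A,{}_\rho M)$. By Remark~\ref{usual}, $(M,e)$ is a Casimir pair for $n=d+1$. Lift $M_0\to L$ to a bimodule map $p\colon M_0\to R_1$, extend it by zero in positive degrees, and put $c=-p\,\dd_M$. This is a cycle of degree $-1$ with values in $A$, and so defines a completion $\Pi$.

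By the choice of $c$, the map $p$ and the identity of $A$ extend to a filtered dg algebra map $p\colon\Pi\to R$. On the filtration quotients it induces the maps $M^{\otimes_Aj}\to L^{\otimes_Aj}$, which are quasi-isomorphisms because $L$ is free on either side. So $p$ is a quasi-isomorphism and identifies $R$ with $H_0(\Pi)$. The chains $p_*e$ and $\hat z$ both lift $\bar z$, so $\hat z=p_*e+y$ with $y\in C_d(A,{}_\rho A)$. In particular, $\iota_\delta z=\gamma+\bb y$, which proves the first claim.

The endomorphism of $\Pi$ given by Theorem~\ref{main} induces an automorphism $\nu$ of $R$, and $R^!\simeq\Sigma^{-d-1}{}_\nu R$. Applying $p_*$ to \eqref{key} gives $\nu_*p_*e\equiv p_*e-\BB\gamma$, while Proposition~\ref{homotopy} gives $\rho_*y\equiv y-\BB\bb y$. The sum of these congruences is \eqref{orekey}.

Finally, moving $x$ to the right yields $\langle f,\hat z\rangle=\tau(\langle f,z\rangle)x+s=x+s$. Hence
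\[\langle f^\rho,\nu_*\hat z\rangle=\nu(\langle f,\hat z\rangle)=\nu(x)+\rho(s).\]
As $f^\rho$ is a cocycle, pairing it with \eqref{orekey} gives the formula for $\nu(x)$.
\end{proof}

\begin{rem}
As an illustration, let $A=\kk[t]$, $\tau(t)=qt$ and $\delta(t)=g$. Take $z=1[t]$ and let $f$ be the derivation with $f(t)=1\otimes1$. Then $s=0$ and $\BB\iota_\delta z=1[g]$, so
\[\nu(t)=qt,\qquad\nu(x)=q^{-1}(x-\partial_qg),\qquad\text{where }\partial_qt^k=(1+q+\cdots+q^{k-1})t^{k-1}.\]
This case falls under \cite{LiuMa}. The proposition itself needs no commutativity, grading or chain condition.
\end{rem}

\subsection{Descent from $R$ to $A$}
For the converse we use the following computation of Liu, Wang and Wu. Put $U^i=H^i(A,A\otimes A)$ and $V^i=H^i(A,A\otimes A_{\tau^{-1}})$, and note that $\id\otimes\tau$ induces a bimodule isomorphism $V^i\cong{}_\tau U^i$.

\begin{thm}[{\cite[Theorem 0.1 and its proof in Section 2]{LWW}}]\label{lww}
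If $A$ is smooth, then for each $i\geq0$ there is an exact sequence of $R$-bimodules
\[0\longrightarrow R\otimes_AU^i\otimes_AR\stackrel{\eta}{\longrightarrow}R\otimes_AV^i\otimes_AR\longrightarrow H^{i+1}(R,\Ren)\longrightarrow0,\]
where $\eta(1\otimes u\otimes1)=1\otimes u_1\otimes x-x\otimes u_2\otimes1+1\otimes u_3\otimes1$ for linear maps $u\mapsto u_1,u_2,u_3$ from $U^i$ to $V^i$, the first two of which are bijective.\qed
\end{thm}

Semiprimeness enters only through the next lemma.

\begin{lem}\label{semiprime}
Let $A$ be semiprime and let $V\subset R$ be an $A$-subbimodule for which the multiplication maps $V\otimes_AR\to R$ and $R\otimes_AV\to R$ are bijective. Then $V=A$.
\end{lem}
\begin{proof}
We have $R=\bigoplus_kx^kV=\bigoplus_kVx^k$. The first decomposition shows that $V$ is a projective right $A$-module. Write $1=\sum v_kx^k$ with $v_k\in V$ and put $V_0=\sum v_kA$. Then $R=V_0R=\sum V_0x^k$, so $V=V_0$ is finitely generated. Let $N$ be the largest degree in $x$ of an element of $V$. The elements $a\in A$ for which $V$ contains $ax^N+(\text{lower terms})$ form a nonzero ideal $I$.

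Every right $A$-linear map $V\to A$ extends to a right $R$-linear endomorphism of $V\otimes_AR=R$, so it is left multiplication by an element of $R$. The dual basis lemma thus gives $u_i\in V$ and $r_i\in R$ with $r_iV\subset A$ and $\sum u_ir_iv=v$ for all $v\in V$. Since $VR=R$, we get $\sum u_ir_i=1$.

Take $0\neq a\in I$. Then $r_ia\neq0$ for some $i$, and we can write $r_ia=\sum_{k\leq l}x^kb_k$ with all $b_k\in I$ and $b_l\neq0$. If $N>0$, the terms of degree $l+N$ in $r_iaV\subset A$ must vanish, so $b_lI=0$. Then $b_lAb_l=0$, contradicting semiprimeness. Hence $V\subset A$, and $R=\bigoplus Vx^k$ forces $V=A$.
\end{proof}

\subsection{The Calabi-Yau Property of $A[x;\tau,\delta]$}
\begin{proof}[Proof of Theorem~\ref{ore}]
The `if' part follows from Proposition~\ref{oreformula} with $\sigma=\tau$ and Theorem~\ref{main}(ii).

Conversely, suppose that $R$ is Calabi-Yau of dimension $d+1$. In Theorem~\ref{lww}, order the terms $x^k\otimes v\otimes x^l$ by $l$. As $u\mapsto u_1$ is bijective, $R\otimes_AV^i\otimes1$ is a complement of the image of $\eta$. Ordering by $k$ and using $u\mapsto u_2$ shows the same for $1\otimes V^i\otimes_AR$. So $V^i$ is an $A$-subbimodule of $H^{i+1}(R,\Ren)$, and the actions give bijections
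\[R\otimes_AV^i\cong H^{i+1}(R,\Ren)\cong V^i\otimes_AR.\]
Thus $V^i=0$ for $i\neq d$, and $V^d\cong A$ by Lemma~\ref{semiprime}. Therefore $U^i=0$ for $i\neq d$ and $U^d\cong{}_{\tau^{-1}}A$, so $A$ is $\tau$-twisted Calabi-Yau of dimension $d$.

Now apply Proposition~\ref{oreformula} with $\sigma=\tau$, $\rho=\id$ and any fundamental cycle $z$, and write $\gamma=\iota_\delta z$. Since ${}_\nu R\cong R$, there is a unit $\zeta\in R$ with $\nu(r)=\zeta^{-1}r\zeta$. It commutes with $A$, so Lemma~\ref{semiprime} applies to $V=A\zeta$ and shows that $\zeta$ is a central unit of $A$.

For a chain $y\in C_\bullet(A,R_1)$, let $\zeta y$ and $y\zeta$ be the results of multiplying its coefficient by $\zeta$ on the left and on the right. Both operations are chain maps. They are related by the usual homotopy
\[\mathsf h(v[a_1|\cdots|a_p])=\sum_{i=0}^p(-1)^iv[a_1|\cdots|a_i|\zeta|a_{i+1}|\cdots|a_p],\qquad(\bb\mathsf h+\mathsf h\bb)y=y\zeta-\zeta y.\]
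On Hochschild homology, $\BB$ is a derivation of the external shuffle product \cite[Section 4.3]{Loday}. Apply this to the product of $\zeta\in HH_0(Z(A))$ with $[\gamma]$ and push forward along the multiplication $Z(A)\otimes A\to A$. The shuffle product with $\BB\zeta=1[\zeta]$ is $\mathsf h$, so $\BB(\zeta\gamma)$ is homologous to $\zeta\BB\gamma+\mathsf h\gamma$. Using \eqref{orekey}, $\gamma=\bb\hat z$ and $\zeta\nu_*\hat z=\hat z\zeta$, we find modulo boundaries in $C_\bullet(A,R_1)$ that
\[\BB(\zeta\gamma)\equiv\zeta(\hat z-\nu_*\hat z)+(\hat z\zeta-\zeta\hat z)=0.\]
The map $HH_d(A)\to H_d(A,R_1)$ is injective because $H_{d+1}(A,L)=0$. Hence $\BB[\zeta\gamma]=0$ in $HH_d(A)$. By \eqref{iota}, $\zeta\gamma=\iota_\delta(\tau^{-1}(\zeta)z)$, and $\tau^{-1}(\zeta)z$ is fundamental because $\tau^{-1}(\zeta)$ is a central unit. Its class is the required $\omega_A$.
\end{proof}

\begin{rem}\label{factor}
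The unit $\zeta$ plays the role of an integrating factor, and the choice of fundamental class matters. Let $A=\kk[t^{\pm1}]$ in characteristic zero, $\tau=\id$ and $\delta=g\frac{d}{dt}$. The fundamental classes are the forms $\lambda t^k\,dt$ with $\lambda\in\kk^\times$, and $\BB\iota_\delta$ sends such a form to $\lambda\,d(t^kg)$. So $R$ is Calabi-Yau exactly when $g$ is a scalar multiple of a power of $t$. For $g=t$ the class $dt/t$ satisfies the condition of the theorem, but $dt$ does not.
\end{rem}

\begin{rem}
For $\delta=0$ the condition on $\omega_A$ is empty, and we recover the Calabi-Yau property of $A\rtimes_\sigma\N$. That of $A\rtimes_\sigma\Z$ then follows from Farinati's localisation theorem \cite{Farinati}, as in \cite{GK}. Since $HH_i(A)=0$ for $i>d$, a class in $HH_{d-1}(A)$ killed by $\BB$ lifts to negative cyclic homology, so the `if' part of Theorem~\ref{ore} could also be deduced from \cite{Yeung}. The `only if' part requires the modular automorphism for classes which need not lift. We have not determined whether semiprimeness can be dropped from it.
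\end{rem}

\section{A Calabi-Yau Algebra without a Calabi-Yau Structure}
\subsection{The Enveloping Algebra of $\mathfrak{sl}_2$}
Let $\kk$ have characteristic zero and let $A=U(\mathfrak{sl}_2)$. Its centre is $Z=\kk[\kappa]$, where $\kappa$ is the Casimir element. We use three known facts.
\begin{itemize}
\item[(a)] $A$ is Calabi-Yau of dimension $3$ \cite{Yekutieli}.
\item[(b)] $HH_\bullet(A)\cong H_\bullet(\mathfrak{sl}_2,A^{\mathrm{ad}})\cong Z\otimes H_\bullet(\mathfrak{sl}_2,\kk)$, by \cite[Section 3.3]{Loday} and complete reducibility. So $HH_i(A)=0$ for $i\neq0,3$, and $Z\to HH_0(A)$ is bijective.
\item[(c)] The inclusion $\kk\to A$ induces an isomorphism in periodic cyclic homology \cite{Block,Kassel}.
\end{itemize}

\subsection{The Completion at the Casimir Element}
\begin{proof}[Proof of Theorem~\ref{example}]
Let $\Pi=\Pi_2(A,\id,[\kappa])$. By (b) we have $\BB\gamma=\bb y$ for some $y\in C_2(A,A)$. So $\Pi$ is Calabi-Yau of dimension $2$ by Theorem~\ref{main}, with fundamental cycle $\omega=\BB e+y$ as in \eqref{omega}. Note that $\BB\omega=\BB y$. A class which lifts to negative cyclic homology is killed by $\BB$. It therefore suffices to prove that $[\BB y]\neq0$ in $HH_3(A)$, that $HH_3(A)\to HH_3(\Pi)$ is injective, and that every fundamental class is a nonzero scalar multiple of $[\omega]$.

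Suppose that $\BB y$ is a boundary in $C_\bullet(A,A)$. As $HH_i(A)=0$ for $i>3$, the chains $y_0=\gamma$ and $y_1=-y$ then extend to a sequence $y_i\in C_{2i}(A,A)$ with $\bb y_{i+1}+\BB y_i=0$. This is a periodic cycle whose image under $HP_0(A)\to HC_0(A)=HH_0(A)$ is $[\kappa]$. By (c), $[\kappa]$ is a multiple of $[1]$, contradicting (b). This proves the first claim.

By (a), $M\simeq\Sigma A^!\simeq\Sigma^{-2}A$. So $\Pi/A$ has an exhaustive filtration with quotients quasi-isomorphic to $\Sigma^{-2j}A$ for $j\geq1$, and (b) gives $H_i(A,\Pi/A)=0$ for $i\geq2$. Consequently
\begin{equation}\label{range}
HH_i(A)\longrightarrow H_i(A,\Pi)\quad\text{is bijective for }i\geq2.
\end{equation}
By Lemma~\ref{small}, the kernel of $H_3(A,\Pi)\to HH_3(\Pi)$ is a quotient of $H_3(\Pi\otimes_\Ae M)\cong H_5(A,\Pi)=0$. This proves the second claim.

The homology of $\Pi$ is $A$ in each degree $0,-2,-4,\dots$ and zero otherwise. So $\Pi$ is not quasi-isomorphic to a nontrivial shift of itself, and all fundamental classes have degree $2$. By Remark~\ref{usual}, any two of them differ by a unit of $HH^0(\Pi)$. Consider the homomorphisms of algebras, for the cup product,
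\[HH^0(\Pi)\longrightarrow H^0(A,\Pi)\longleftarrow HH^0(A)=\kk[\kappa].\]
By Lemma~\ref{small} and Corollary~\ref{three}, the kernel of the first is a quotient of $H_1(\Hom_\Ae(M,\Pi))\cong H_2(A,\Pi)=0$. Poincar\'e duality for $A$ identifies the second with \eqref{range} for $i=3$, so it is bijective. Hence $HH^0(\Pi)$ embeds in $\kk[\kappa]$ and its units are scalars. This proves the third claim.
\end{proof}

\begin{rem}
This cannot happen for a Calabi-Yau algebra concentrated in degree zero, since its Hochschild homology vanishes above its dimension and so every fundamental class lifts, cf.\ \cite{TV}. We are not aware of an earlier example of a smooth dg algebra which is Calabi-Yau in Ginzburg's sense and admits no Calabi-Yau structure.
\end{rem}

\end{document}
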